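\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[High order linearly implicit methods in Banach spaces]
{High order linearly implicit methods for dissipative evolution equations in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper deals with the time integration of stiff evolution equations that are dissipative for an arbitrary norm, such as the $L^1$ norm or the maximum norm. For this class, error bounds independent of the stiffness were limited to order one. We build methods of arbitrarily high order for which such bounds hold in every Banach space. They need one solve of implicit Euler type per step, and this solve is linear for equations of the form $\partial_tu=(L(t)+N(u))u$. They can preserve positivity and mass for all step sizes, and their fully implicit version converges to the Crandall--Liggett solution without any smoothness assumption. With $n$ steps and a solution having $r\geq2$ time derivatives, the error is $O(n^{-r/2})$. We then prove that this rate is optimal among all deterministic algorithms, and that every strongly zero-stable Runge--Kutta, multistep or general linear method of order at least two diverges exponentially on the same class. Applications are given to production--destruction systems, nonlinear heat equations and degenerate Hamilton--Jacobi--Bellman--Isaacs equations.
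\end{abstract}

\maketitle

{\small\noindent
{\bf AMS Classification.} 65J08, 65L04, 65L20, 65M12, 65Y20, 47H20

\bigskip\noindent{\bf Keywords.} Evolution equations, linearly implicit methods, high order, $B$-convergence, dissipative operators, positivity, order barriers.}

\section{Introduction}

Our aim is to determine how accurately a dissipative evolution equation can be integrated in $n$ steps, when the error constant may depend neither on the stiffness of the problem nor on the norm for which it is dissipative. We show that, for solutions with $r\geq 2$ bounded time derivatives, the best possible error is of size $n^{-r/2}$. In particular every order can be reached. The methods that achieve this are linearly implicit for equations of the form $\partial_tu=(L(t)+N(u))u$, and they are compatible with positivity and conservation of mass.

Our starting point is the work of Dujardin and Lacroix-Violet \cite{DL22}. They replace $N(u)$ with an extrapolation from the past, integrate the resulting linear equation by collocation, and obtain convergence of any order for ODEs. They also set two objectives. One is an error analysis whose constants depend only on the class of the linear part. The other is to combine high order with qualitative properties: their scheme that preserves nonnegativity for a nonlinear heat equation has order one and requires a parabolic CFL condition. The first objective is reached in \cite{DL24} for a fixed diagonalizable operator on a Hilbert space. However, positivity with conservation of mass corresponds to dissipativity in $L^1$, and the maximum principle corresponds to dissipativity in $L^\infty$. Pursuing both objectives therefore leads out of Hilbert spaces.

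Error bounds that involve only a dissipativity constant and the time derivatives of the solution are the subject of $B$-convergence theory \cite{FSU81}. In a Hilbert space, the Radau IIA method with $r-1$ stages satisfies such a bound with rate $n^{-(r-1)}$ (Section IV.15 of \cite{HW96}). For a general norm, the implicit Euler method has rate $n^{-1}$ when $r=2$ \cite{DH72}, and rate $n^{-1/2}$ for autonomous problems with data in the domain of the operator \cite{CL71,Ko75}. The proofs rest on contractivity. This tool is lost at higher order: unconditional positivity and unconditional contractivity both force order one, by the theorems of Bolley and Crouzeix \cite{BC78} and Spijker \cite{Sp83} (see also \cite{Kr91}, and \cite{GGH26} for a recent related barrier). Higher order bounds are known under a CFL condition \cite{GKS11}, for a fixed linear generator \cite{BT79}, for sectorial operators that vary regularly in time \cite{GP99}, and for semilinear problems with a fixed linear part \cite{DL24,RBSS26}. We know of no earlier method with a uniform order larger than one on the whole dissipative class. Theorem \ref{th:div} below shows that the classical methods cannot provide one.

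The methods of this paper are {\it not} contractive, so they do not contradict these barriers. They apply the implicit Euler method to the difference between the solution and a polynomial. This idea comes from defect correction \cite{Za76,FU77}. What is specific here is that the polynomial is extrapolated from a much coarser grid, with about $\sqrt n$ fine steps in each coarse step. The correction then perturbs each contractive Euler step by a relative amount $O(1/n)$, which is harmless over $n$ steps. Giving up a little stability for a higher order is familiar from the linear theory of nearly $A$-stable methods \cite{JN82}. We take the freezing of the nonlinearity from \cite{DL22}, and we enforce constraints with a cut-off, as is done in \cite{LYZ20} for parabolic equations.

The exponent $r/2$ is {\it not} a weakness of this construction. In $\ell^1$ or $\ell^\infty$, the norm of a smooth curve may have many corners. It can decrease near each of $n$ prescribed times and still grow from $0$ to a multiple of $n^{-r/2}$. We use such curves in an adversary argument of the kind that is standard in information-based complexity \cite{TWW88}.

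The paper is organized in the following way. Section \ref{sec:meth} presents the methods and proves their convergence, for smooth solutions in Theorem \ref{th:conv} and for nonsmooth ones in Corollary \ref{cor:CL}. Section \ref{sec:opt} contains the lower bound (Theorem \ref{th:lower}) and the divergence of classical methods (Theorem \ref{th:div}). Theorems \ref{th:conv} and \ref{th:lower} together form the main result, which is summarized in Corollary \ref{cor:sharp}. Section \ref{sec:app} gives three applications.

\section{Methods of arbitrarily high order in Banach spaces}
\label{sec:meth}

\subsection{Presentation of the methods}

Let $X$ be a real Banach space. We write $\ell^1_d$ and $\ell^\infty_d$ for $\R^d$ with the sum norm and with the maximum norm.

\begin{defi}
Let $\omega\geq0$. An operator $B$ on $X$, possibly nonlinear, unbounded or multivalued, is $\omega$-m-dissipative if, for all $\tau>0$ with $\tau\omega<1$, the resolvent $(I-\tau B)^{-1}$ is a map defined on all of $X$ with Lipschitz constant at most $(1-\tau\omega)^{-1}$. If $\omega=0$, it is m-dissipative.
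\end{defi}

We shall often use the following criterion, for a map $B:X\to X$:
\begin{equation}
\label{eq:crit}
I+\eps B \text{ is $1$-Lipschitz for some }\eps>0\quad\Longrightarrow\quad B\text{ is m-dissipative}.
\end{equation}
Indeed, $w-\tau Bw=y$ is the fixed point equation $w=(\eps y+\tau(I+\eps B)w)/(\eps+\tau)$.

We consider on $[0,T]$ an equation of the form
\begin{equation}
\label{eq:PDE}
\partial_t u\in F(t,u,u),\qquad u(0)=u^0,
\end{equation}
where $\in$ is an equality if $F$ is single-valued. The second argument of $F$ is treated explicitly and the third one implicitly. The choice $F(t,v,w)=(L(t)+N(v))w$ gives a linearly implicit method. The choice $F(t,v,w)=f(t,w)$ gives a fully implicit method for $\partial_tu=f(t,u)$.

Constraints on the solution are described by a closed set $K\subset X$ and a map $\Pi:X\to K$ such that
\begin{equation}
\label{eq:Pi}
\forall v\in X,\quad\forall z\in K,\qquad \|\Pi v-z\|\leq\|v-z\|.
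\end{equation}
One may always take $K=X$ and $\Pi=I$. Other choices appear in Section \ref{sec:app}.

We fix an integer $p\geq2$ and a real number $\beta>p$. The computation consists of $M$ blocks of $m$ steps. We set $n=Mm$, $H=1/M$, $h=1/n$ and
\begin{equation*}
\varphi(\sigma)=T\max(\sigma,0)^\beta,\qquad \sigma_k=kh,\qquad t_k=\varphi(\sigma_k),\qquad \tau_k=h\varphi'(\sigma_k).
\end{equation*}
The change of time $\varphi$ makes the method self-starting. Since $\varphi'$ is nondecreasing,
\begin{equation}
\label{eq:tau}
0<\tau_k\leq \beta T/n,\qquad t_k\leq\tau_1+\dots+\tau_k\leq t_k+\tau_k,\qquad 1\leq k\leq n.
\end{equation}
The defect of the implicit Euler formula on a function $\phi$ of $\sigma$ is
\begin{equation*}
\D_k\phi=\phi(\sigma_k)-\phi(\sigma_{k-1})-h\phi'(\sigma_k).
\end{equation*}

We start from an approximation $u_0\in K$ of $u^0$, and we set $u_k=u_0$ for $k<0$. Let $0\leq J<M$ and assume that $u_k$ is known for $k\leq Jm$. We first define the polynomial $P_J$ of degree less than $p$, with coefficients in $X$, by
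\begin{equation}
\label{eq:extrap}
P_J\big((J-j)H\big)=u_{(J-j)m},\qquad 0\leq j<p.
\end{equation}
For $k=Jm+1,\dots,(J+1)m$, we then set $\gamma_k=\Pi P_J(\sigma_k)$, we solve for $w_k$ the equation
\begin{equation}
\label{eq:solve}
w_k-\tau_kF(t_k,\gamma_k,w_k)\ni u_{k-1}+\D_kP_J,
\end{equation}
and we define the approximation of $u(t_k)$ by
\begin{equation}
\label{eq:limit}
u_k=\Pi w_k.
\end{equation}
The method \eqref{eq:extrap}--\eqref{eq:limit} uses exactly $n$ solves, each of the size of the original problem. It stores $p$ vectors in addition to those of the current step.

\subsection{Consistency and stability of the extrapolation \eqref{eq:extrap}}

\begin{lemma}
\label{lem:extrap}
There exists $\Lambda\geq1$, depending only on $p$, with the following property. Let $2\leq r\leq p$, let $U$ be of class $C^r$ from $[(J-p+1)H,(J+1)H]$ to $X$, and let $P$ be a polynomial of degree less than $p$ with coefficients in $X$. Set
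\begin{equation*}
z=\max_{0\leq j<p}\big\|(P-U)\big((J-j)H\big)\big\|+H^r\max\|U^{(r)}\|.
\end{equation*}
Then, for $Jm<k\leq(J+1)m$,
\begin{equation}
\label{eq:lemextrap}
\|(P-U)(\sigma_k)\|\leq\Lambda z,\qquad \|\D_k(P-U)\|\leq\frac{\Lambda}{m^2}\,z.
\end{equation}
\end{lemma}

\begin{proof}
Let $V$ be the Taylor polynomial of degree $r-1$ of $U$ at $JH$. On the whole interval, $\|U-V\|$ and $H^2\|U''-V''\|$ are at most $(pH)^r\max\|U^{(r)}\|$. Let $\mathcal L_j$ be the Lagrange polynomials at the points $0,-1,\dots,1-p$, and set $\Lambda_0=\max_{[0,1]}\sum_j(|\mathcal L_j|+|\mathcal L_j''|)$. The polynomial $P-V$ has degree less than $p$, and its norm is at most $p^pz$ at the points $(J-j)H$. By the Lagrange formula, $\|P-V\|$ and $H^2\|P''-V''\|$ are at most $\Lambda_0p^pz$ on $[JH,(J+1)H]$. Hence $\|P-U\|$ and $H^2\|P''-U''\|$ are at most $\Lambda z$ there, with $\Lambda=(\Lambda_0+1)p^p$. Finally, Taylor's formula gives $\|\D_k\phi\|\leq\frac{h^2}2\max_{[\sigma_{k-1},\sigma_k]}\|\phi''\|$, and $h/H=1/m$.
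\end{proof}

\subsection{Convergence for smooth solutions}

We fix $\alpha\in(0,1]$ with $\alpha\beta>p$. For $u\in C([0,T],X)\cap C^r((0,T],X)$, we set
\begin{equation*}
|u|_r=\max_{1\leq i\leq r}\ \sup_{0<t\leq T}\ (T/t)^\alpha\, t^i\,\|u^{(i)}(t)\|.
\end{equation*}
This quantity is at most $\max_{1\leq i\leq r}T^i\sup\|u^{(i)}\|$, and it also allows for a singularity like $t^\alpha$ at the initial time. We make two hypotheses, with constants $\omega,\lambda,\eta\geq0$.
\begin{itemize}
\item (H1) For all $t\in(0,T]$ and $v\in K$, the operator $F(t,v,\cdot)$ is $\omega$-m-dissipative.
\item (H2) The function $u$ takes its values in $K$, and for all $t\in(0,T]$ and $v\in K$ there exists $y\in F(t,v,u(t))$ such that $\|y-u'(t)\|\leq\lambda\|v-u(t)\|+\eta$.
\end{itemize}
For an exact solution one has $\eta=0$; this parameter will account for an error in space. In the fully implicit case $\lambda=0$. In the linearly implicit case (H2) reads $\|(N(v)-N(u(t)))u(t)\|\leq\lambda\|v-u(t)\|$, so that $N(v)$ may be unbounded. No regularity of $F$ with respect to $t$ is assumed.

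\begin{theorem}
\label{th:conv}
Let $2\leq r\leq p$. Assume that (H1) and (H2) hold, that $u(0)=u^0$ and $|u|_r<+\infty$, and that $n\geq\beta\max(1,2\omega T)$. Then the method \eqref{eq:extrap}--\eqref{eq:limit} is well defined and
\begin{equation}
\label{eq:conv}
\max_{0\leq k\leq n}\|u_k-u(t_k)\|\leq e^{\Theta}\Big(\|u_0-u^0\|+2T\eta+C\,|u|_r\,M^{-r}\Big),\qquad \Theta=\Lambda\frac Mm+2T(2\omega+\Lambda\lambda),
\end{equation}
where $C$ depends only on $p$ and $\beta$. In particular, for $m=M$, $u_0=u^0$ and $\eta=0$,
\begin{equation}
\label{eq:conv2}
\max_{0\leq k\leq n}\|u_k-u(t_k)\|\leq C\,e^{\Lambda+2T(2\omega+\Lambda\lambda)}\,|u|_r\ n^{-r/2}.
\end{equation}
\end{theorem}

In the proof, we write $U(\sigma)=u(\varphi(\sigma))$ for $\sigma\leq1$, $U_k=U(\sigma_k)=u(t_k)$, and
\begin{equation*}
z_k=\max_{j\leq k}\|u_j-U_j\|+H^r\sup\|U^{(r)}\|.
\end{equation*}
Note that $u_j-U_j=u_0-u^0$ for $j\leq0$.

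\begin{proof}
For $\sigma>0$, $t=\varphi(\sigma)$ and $1\leq i\leq r$, the vector $\sigma^iU^{(i)}(\sigma)$ is a linear combination of the $t^ju^{(j)}(t)$, $1\leq j\leq i$, with coefficients depending only on $i$ and $\beta$. Hence $\|U^{(i)}(\sigma)\|\leq C\sigma^{\alpha\beta-i}|u|_r$. Since $\alpha\beta>r$ and $U$ is constant for $\sigma\leq0$, the function $U$ is of class $C^r$ on $(-\infty,1]$, and $\sup\|U^{(r)}\|\leq C|u|_r$.

By \eqref{eq:tau}, we have $\sum_k\tau_k\leq2T$ and $\omega\tau_k\leq1/2$. Thus \eqref{eq:solve} has a unique solution, and the corresponding resolvent has Lipschitz constant at most $e^{2\omega\tau_k}$. Let $Jm<k\leq(J+1)m$, and let $y\in F(t_k,\gamma_k,U_k)$ be given by (H2). Since $hU'(\sigma_k)=\tau_ku'(t_k)$, we have
\begin{equation*}
U_k-\tau_ky=U_{k-1}+\D_kU+\tau_k\big(u'(t_k)-y\big).
\end{equation*}
So $U_k$ and $w_k$ are two values of the same resolvent. Together with \eqref{eq:Pi}, this gives
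\begin{equation*}
\|u_k-U_k\|\leq\|w_k-U_k\|\leq e^{2\omega\tau_k}\Big(\|u_{k-1}-U_{k-1}\|+\|\D_k(P_J-U)\|+\tau_k\lambda\|\gamma_k-U_k\|+\tau_k\eta\Big).
\end{equation*}
The polynomial $P_J$ involves only indices at most $k-1$. By Lemma \ref{lem:extrap} and \eqref{eq:Pi},
\begin{equation}
\label{eq:gamma}
\|\gamma_k-U_k\|\leq\Lambda z_{k-1},\qquad\|\D_k(P_J-U)\|\leq\Lambda m^{-2}z_{k-1}.
\end{equation}
We deduce that
\begin{equation}
\label{eq:rec}
z_k\leq e^{2\omega\tau_k}\Big(\big(1+\Lambda m^{-2}+\Lambda\lambda\tau_k\big)z_{k-1}+\tau_k\eta\Big).
\end{equation}
Since $nm^{-2}=M/m$, an induction yields $z_n\leq e^\Theta(z_0+2T\eta)$, which implies \eqref{eq:conv}.
\end{proof}

\begin{remark}
\label{rem:local}
It is enough to assume (H1) and (H2) for $\|v-u(t)\|\leq\rho$, provided that the right-hand side of \eqref{eq:conv} is at most $\rho/\Lambda$. Indeed, one applies the theorem after replacing $F(t,v,\cdot)$ with $F(t,u(t),\cdot)$ for the other values of $v$. By \eqref{eq:gamma}, the method never uses the modified values.
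\end{remark}

\begin{remark}
Assume that $F$ does not depend on $v$, that $\omega=0$ and that $\Pi$ is $1$-Lipschitz. Applying Lemma \ref{lem:extrap} with $U=0$ to the difference of two numerical solutions, one obtains in the same way $\|u_k-\tilde u_k\|\leq e^{\Lambda M/m}\|u_0-\tilde u_0\|$. With $m=M^2$, the numerical flow thus has Lipschitz constant $1+O(n^{-1/3})$, and the order $p/3$ is still arbitrarily high.
\end{remark}

\subsection{Convergence for nonsmooth solutions}

Solutions of dissipative equations need not be differentiable. The next result shows that the method inherits the convergence of the implicit Euler method.

\begin{prop}
\label{prop:rough}
Assume that (H1) holds with $\omega=0$, and that $n\geq\beta$. Let $u:[0,T]\to K$ be a continuous function with modulus of continuity $\varpi$, and take $u_0=u(0)$. Let $B$ be an m-dissipative operator whose Euler iterates $\bar u_0=u_0$, $\bar u_k=(I-\tau_kB)^{-1}\bar u_{k-1}$ belong to $K$. Suppose that, for all $t$, $v\in K$ and $w$, each element of $F(t,v,w)$ is within distance $\lambda\|v-u(t)\|+\eta$ of an element of $Bw$. Then
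\begin{equation*}
\max_{0\leq k\leq n}\|u_k-u(t_k)\|\leq e^\Theta\Big(\max_{0\leq k\leq n}\|\bar u_k-u(t_k)\|+\varpi(p\beta T/M)+2T\eta\Big).
\end{equation*}
\end{prop}

\begin{proof}
We now set
\begin{equation*}
z_k=\max_{0\leq j\leq k}\|u_j-\bar u_j\|+\max_{0\leq j\leq n}\|\bar u_j-u(t_j)\|+\varpi(p\beta T/M).
\end{equation*}
For $Jm<k\leq(J+1)m$ and $0\leq j<p$, we have $|t_k-t_{(J-j)m}|\leq p\beta T/M$, so that $\|u_{(J-j)m}-u(t_k)\|\leq z_{k-1}$. Lemma \ref{lem:extrap}, with $U$ equal to the constant $u(t_k)$, gives $\|\gamma_k-u(t_k)\|\leq\Lambda z_{k-1}$ and $\|\D_kP_J\|\leq\Lambda m^{-2}z_{k-1}$. Hence
\begin{equation*}
w_k=(I-\tau_kB)^{-1}\big(u_{k-1}+\D_kP_J+\tau_ky_k\big)\qquad\text{with}\qquad\|y_k\|\leq\lambda\Lambda z_{k-1}+\eta.
\end{equation*}
Since $\bar u_k\in K$, we have $\|u_k-\bar u_k\|\leq\|w_k-\bar u_k\|$. Therefore \eqref{eq:rec} holds again, and we conclude as before.
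\end{proof}

\begin{corollary}
\label{cor:CL}
Let $F(t,v,w)=Bw$, where $B$ is m-dissipative and its resolvents map $K$ into $K$. Let $u_0=u^0\in K\cap\overline{D(B)}$, and let $u(t)=\lim_{j\to\infty}(I-\frac tjB)^{-j}u^0$ be the solution of Crandall and Liggett \cite{CL71}. For $m=M$ and $n\geq\beta$,
\begin{equation*}
\max_{0\leq k\leq n}\|u_k-u(t_k)\|\leq C\inf_{x\in D(B),\ y\in Bx}\Big(\|u^0-x\|+Tn^{-1/2}\|y\|\Big),
\end{equation*}
where $C$ depends only on $p$ and $\beta$. The right-hand side tends to $0$ as $n\to+\infty$.
\end{corollary}

\begin{proof}
Let $y\in Bx$ and $\bar t_k=\tau_1+\dots+\tau_k$. The inequality of Kobayashi \cite{Ko75} states that, for $k\geq0$ and $t\geq0$,
\begin{equation*}
\|\bar u_k-u(t)\|\leq2\|u^0-x\|+\Big((\bar t_k-t)^2+\bar t_k\max_j\tau_j\Big)^{1/2}\|y\|.
\end{equation*}
For $t=t_k$, the square root is at most $CTn^{-1/2}$ by \eqref{eq:tau}. For $k=0$, since the flow is contractive, we get $\varpi(t)\leq2\|u^0-x\|+t\|y\|$. It remains to apply Proposition \ref{prop:rough} with $\lambda=\eta=0$.
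\end{proof}

\subsection{Examples of methods}

We take $m=M$, so that order $s$ is obtained with $p=2s$. Let $\nabla u_{Jm}=u_{Jm}-u_{(J-1)m}$ be the backward difference on the coarse grid, and set $x=(k-Jm)/m$. Newton's formula reads
\begin{equation*}
P_J(\sigma_k)=\sum_{j=0}^{p-1}\binom{x+j-1}{j}\nabla^ju_{Jm}.
\end{equation*}

\noindent\underline{\itshape A method of order $1$:} For $p=2$ we have $\D_kP_J=0$. This is the (linearly) implicit Euler method on a graded mesh.

\vskip0.2cm
\noindent\underline{\itshape A method of order $3/2$:} For $p=3$ we have $\D_kP_J=-\frac1{2n}\nabla^2u_{Jm}$.

\vskip0.2cm
\noindent\underline{\itshape A method of order $2$:} For $p=4$, the linearly implicit step \eqref{eq:solve} is
\begin{equation*}
\Big(I-\tau_k\big(L(t_k)+N(\gamma_k)\big)\Big)w_k=u_{k-1}-\frac1{2n}\Big(\nabla^2u_{Jm}+\Big(1+x-\frac1{3m}\Big)\nabla^3u_{Jm}\Big).
\end{equation*}

\section{Optimality of the methods}
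\label{sec:opt}

\subsection{A lower bound for all algorithms}

In this section $T=1$, and the equation is $u'=f(t,u)$. We count only the number of times at which an algorithm inspects the equation. All other work is free.

\begin{defi}
An algorithm with $n$ samples is a deterministic procedure that receives the space $X$ and the datum $u^0$, and selects times $\theta_1,\dots,\theta_n\in[0,1]$ one after the other. After selecting $\theta_i$, it learns the germ at $\theta_i$ of the map $t\mapsto f(t,\cdot)$, and its later choices may depend on this. At the end it returns an approximation of $u(1)$.
\end{defi}

This covers explicit, fully implicit, Rosenbrock and exponential methods, with any memory and any step size control, as long as they use at most $n$ stage times in total.

We also consider autonomous systems $u'=f(u)$ whose first component $\theta$ is a clock: $\theta'=1$, $\theta(0)=0$, and $f$ is constant in $\theta$ on $(-\infty,0]$ and on $[1,+\infty)$. For these, a sample reveals the germ of $\theta\mapsto f(\theta,\cdot)$. An evaluation of $f$ costs one sample. So does an implicit stage, since its clock component is known explicitly.

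\begin{theorem}
\label{th:lower}
For every integer $r\geq2$, there exists $c>0$ with the following property. For every $n\geq1$ and every algorithm with $n$ samples, each of the classes below contains a problem whose solution satisfies $\|u^{(i)}\|\leq1$ on $[0,1]$ for $1\leq i\leq r$, and on which the error of the algorithm is at least $c\,n^{-r/2}$:
\begin{itemize}
\item[(a)] linear problems $u'=L(t)u+g(t)$ in the spaces $\ell^1_d$, with $L$ and $g$ smooth and each $L(t)$ m-dissipative;
\item[(b)] the same problems in the spaces $\ell^\infty_d$;
\item[(c)] autonomous problems with a clock in the spaces $\ell^\infty_d$, with $f$ Lipschitz and m-dissipative.
\end{itemize}
\end{theorem}

The proof relies on curves whose growth is invisible near $n$ given times. We set $b=r+2$ and $Q=10b^2n$. We denote by $\mathcal Z$ the finite family of all nonempty subsets of $\{0,1/Q,\dots,1\}$ with at most $n$ elements. For $Z\in\mathcal Z$, we set $S_Z=\{t\in[0,1]\ |\ \dist(t,Z)\leq2/Q\}$.

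\begin{lemma}
\label{lem:hidden}
There exists $c>0$, depending only on $r$, such that for every $Z\in\mathcal Z$ there are an integer $d$ and a curve $e\in C^\infty([0,1],\ell^1_d)$ with the following properties.
\begin{itemize}
\item[(i)] One has $e(0)=0$ and $\|e(1)\|\geq2c\,n^{-r/2}$. Moreover, $\|e\|\leq1/(2Q)$ and $\|e^{(i)}\|\leq1/2$ on $[0,1]$ for $1\leq i\leq r$.
\item[(ii)] For all sufficiently small $\eps>0$ and all $t\in S_Z$, either $e$ vanishes near $t$, or $\|e(t)+\eps e'(t)\|<\|e(t)\|$.
\end{itemize}
\end{lemma}

\begin{proof}
We first design the norm of the curve, and then a smooth curve having this norm. The letter $C$ denotes constants that depend only on $r$.

\vskip0.2cm
\noindent{\bf First part.} Call an integer $j\geq0$ marked if $[j/Q,(j+1)/Q)$ meets $S_Z$. At most $5n$ integers are marked. Let $\mathfrak n(j)$ be the number of marked integers less than $j$, and let $j_0\geq0$ be an integer that maximizes $\mathfrak n(j)-j/b^2$. The maximum is nonnegative, so $j_0\leq5nb^2=Q/2$.

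We use the variable $x=Qt-j_0$. Let $\mathcal B$ be the union of the intervals $[j-j_0,j-j_0+1)$ over all marked $j\geq j_0$. By the choice of $j_0$, its Lebesgue measure satisfies
\begin{equation*}
|\mathcal B\cap[0,x]|\leq x/b^2
\end{equation*}
for all integers $x\geq0$, hence for all real $x\geq0$ by linear interpolation. In particular $\mathcal B\subset[b^2-1,+\infty)$. Writing $\{x\}$ for the fractional part of $x$, we define
\begin{equation*}
\nu(x)=x-b\,|\mathcal B\cap[0,x]|+\frac b2\{x\}(1-\{x\}),\qquad x\geq0.
\end{equation*}
This function is continuous, and $x/2\leq\nu(x)\leq x+b/8$. Between integers, $|\nu'|\leq C$ and $\nu''=-b$. At an integer $j\geq1$, the derivative of the last term jumps by $b$, and that of the middle term jumps by $-b$, $0$ or $b$. Hence $\nu'$ jumps by $2\kappa_j$, with $0\leq\kappa_j\leq b$.

On $\mathcal B$, the right derivative of $\nu$ is at most $1-b+b/2=-r/2$. Therefore
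\begin{equation}
\label{eq:decrease}
\forall x\in\mathcal B,\qquad\frac{{\rm d}^+}{{\rm d}x}\Big(x^{r/2-1}\nu(x)\Big)\leq x^{r/2-2}\Big(\Big(\frac r2-1\Big)\frac b8-x\Big)<0.
\end{equation}

\vskip0.2cm
\noindent{\bf Second part.} We fix a smooth function $\chi\geq0$, supported in $(-1,1)$, with $\sum_{k\in\Z}\chi(\cdot-k)=1$. We also fix a smooth function $\rho\geq0$ that vanishes for $x\leq2$ and equals $x^{r/2-1}$ for $x\geq3$. For a constant $A\geq2$ and $k\in\Z$, we set
\begin{equation*}
\chi_k(x)=\chi(A\sqrt x-k),\qquad W_k=\{x\geq1\ |\ |A\sqrt x-k|\leq1\}.
\end{equation*}
If $x\in W_k$, then the interval $W_k$ has length at most $6\sqrt x/A$, and it contains at most $1+6\sqrt x/A$ integers. We can thus fix $A$, depending only on $r$, so that
\begin{equation*}
\forall x\in W_k,\qquad\sum_{j\in W_k\cap\Z}\kappa_j|x-j|\leq x/4.
\end{equation*}
On $W_k$, the function
\begin{equation*}
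q_k(x)=\nu(x)-\sum_{j\in W_k\cap\Z}\kappa_j|x-j|
\end{equation*}
has no corner. It is a quadratic polynomial with $x/4\leq q_k\leq Cx$, $|q_k'|\leq C\sqrt x$ and $q_k''=-b$. Let $E(x)$ be the vector whose coordinates are the smooth functions
\begin{equation*}
\rho(x)\chi_k(x)\,q_k(x)\quad(k\in\Z),\qquad\rho(x)\chi_k(x)\,\kappa_j(x-j)\quad(k\in\Z,\ j\in W_k\cap\Z),
\end{equation*}
each extended by zero outside $W_k$. We keep only the finitely many coordinates that do not vanish identically for $x\leq Q$. For $1\leq x\leq Q$, since $q_k$ and $\kappa_j$ are nonnegative, the $\ell^1$ norm of this vector is exactly
\begin{equation}
\label{eq:normE}
\|E(x)\|=\rho(x)\sum_k\chi_k(x)\nu(x)=\rho(x)\nu(x).
\end{equation}

On $W_k$, the $i$-th derivative of the vector $\big(q_k(x),(\kappa_j(x-j))_{j\in W_k\cap\Z}\big)$ has $\ell^1$ norm at most $Cx^{1-i/2}$. Moreover $|\chi_k^{(i)}|\leq Cx^{-i/2}$ and $|\rho^{(i)}|\leq Cx^{r/2-1-i}$ for $i\leq r$, and at most two indices $k$ contribute at each point. The Leibniz rule gives
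\begin{equation*}
\|E^{(i)}(x)\|\leq Cx^{(r-i)/2},\qquad 1\leq x\leq Q,\quad0\leq i\leq r.
\end{equation*}

We set $e(t)=c_0Q^{-r}E(Qt-j_0)$. Then $e(0)=0$ and $\|e^{(i)}\|\leq Cc_0Q^{-(r-i)/2}$ for $0\leq i\leq r$. Since $r\geq2$, the upper bounds in (i) hold for a small $c_0>0$ depending only on $r$. By \eqref{eq:normE} and $Q-j_0\geq Q/2$, we have $\|e(1)\|\geq\frac12c_0Q^{-r}(Q/2)^{r/2}$. This proves (i).

Let $t\in S_Z$. If $Qt<j_0$, then $e$ vanishes near $t$. Otherwise $Qt-j_0\in\mathcal B$, and the right derivative of $\|e\|$ at $t$ is negative by \eqref{eq:decrease} and \eqref{eq:normE}. (At $t=1$ we use the same formulas slightly beyond $t=1$; the discarded coordinates vanish to first order there.) This derivative equals
\begin{equation*}
\lim_{\eps\to0^+}\eps^{-1}\big(\|e(t)+\eps e'(t)\|-\|e(t)\|\big).
\end{equation*}
So the strict inequality in (ii) holds at $t$ for some $\eps$. It persists near $t$ by continuity, and for smaller $\eps$ by convexity. The compactness of $S_Z\cap[j_0/Q,1]$ yields (ii).
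\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
For $Z\in\mathcal Z$, let $e_Z$ be the curve of Lemma \ref{lem:hidden}, with values in a space $X_Z$. We choose one $\eps\leq1/Q$ for which (ii) holds for all $Z$, and we set $y_Z=e_Z+\eps e_Z'$. By (i), $y_Z$ is $1$-Lipschitz and $\|y_Z\|\leq1/Q$.

For each class, we build a reference problem, and for each $Z$ a modified problem with the same initial datum. The two right-hand sides coincide when $\dist(t,Z)\leq1/Q$, and the two solutions differ by $e_Z$. This suffices. Indeed, run the algorithm on the reference problem, and let $Z$ consist of a nearest grid point to each of the selected times. On the problem modified according to this $Z$, the algorithm receives the same information at each stage and returns the same vector. One of the two errors is then at least $\|e_Z(1)\|/2\geq c\,n^{-r/2}$.

\vskip0.2cm
\noindent{\bf Class (a).} There is a smooth family of matrices $R_Z(t)$, of norm at most $1$ on $X_Z$, such that $R_Z(t)e_Z(t)=y_Z(t)$ for $t\in S_Z$. Both requirements are preserved by convex combinations, so by a partition of unity it is enough to build $R_Z$ near each point $t_*$. If $t_*\notin S_Z$, or if $e_Z$ vanishes near $t_*$, we take $R_Z=0$. Otherwise, let $\phi$ be a linear form of norm $1$ with $\phi(e_Z(t_*))=\|e_Z(t_*)\|$, and take
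\begin{equation*}
R_Z(t)v=\frac{\phi(v)}{\phi(e_Z(t))}\,y_Z(t).
\end{equation*}
By (ii), its norm is less than $1$ near $t_*$.

The matrix $L_Z=(R_Z-I)/\eps$ is m-dissipative by \eqref{eq:crit}, and $g_Z=e_Z'-L_Ze_Z$ vanishes on $S_Z$. Let $X$ be the $\ell^1$ sum of all the $X_Z$, and let $L$ be the block diagonal matrix with blocks $L_Z$. The reference problem is $u'=L(t)u$ with $u(0)=0$, and its solution is $0$. The modified problem is $u'=L(t)u+g_Z(t)$, with $g_Z$ placed in the block $X_Z$, and its solution is $e_Z$.

\vskip0.2cm
\noindent{\bf Class (b).} The map $v\mapsto(\sum_is_iv_i)_{s\in\{-1,1\}^d}$ embeds $\ell^1_d$ isometrically into $\ell^\infty_{2^d}$. We may thus assume from now on that each $X_Z$ carries the maximum norm. We repeat the construction above with the $\ell^\infty$ sum.

\vskip0.2cm
\noindent{\bf Class (c).} For $a\geq0$, let $[y]_a$ be the vector with coordinates $\max(-a,\min(y_i,a))$. The map $(y,a)\mapsto[y]_a$ is $1$-Lipschitz for the maximum norm. We set $\psi_Z(\theta)=\max(\dist(\theta,Z)-1/Q,0)$ on $[0,1]$, and we extend $y_Z$ and $\psi_Z$ continuously by constants outside $[0,1]$. The maps
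\begin{equation*}
G_Z(\theta,v)=[y_Z(\theta)]_{\|v\|},\qquad\widetilde G_Z(\theta,v)=[y_Z(\theta)]_{\max(\|v\|,\psi_Z(\theta))}
\end{equation*}
are $1$-Lipschitz from $\R\times X_Z$ to $X_Z$, and they coincide when $\psi_Z(\theta)=0$. On $\R\times\prod_ZX_Z$, the reference problem is
\begin{equation*}
\theta'=1,\qquad v_Z'=\eps^{-1}\big(G_Z(\theta,v_Z)-v_Z\big)\quad(Z\in\mathcal Z),
\end{equation*}
with zero initial datum. Its solution is $(t,0)$. The modified problem is obtained by replacing $G_Z$ with $\widetilde G_Z$ for the chosen $Z$. Both vector fields are m-dissipative by \eqref{eq:crit}. For $t\in S_Z$ we have $\|y_Z(t)\|\leq\|e_Z(t)\|$, and for the other $t\in[0,1]$ we have $\|y_Z(t)\|\leq1/Q\leq\psi_Z(t)$. In both cases $\widetilde G_Z(t,e_Z(t))=e_Z(t)+\eps e_Z'(t)$. Hence the solution of the modified problem is $(t,e_Z(t))$, with zero in the other blocks.
\end{proof}

\begin{corollary}
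\label{cor:sharp}
Let $r\geq2$ be an integer. Consider all problems $u'=f(t,u)$ on $[0,1]$, in all Banach spaces, such that each $f(t,\cdot)$ is m-dissipative and the solution is $C^r$ with $\|u^{(i)}\|\leq1$ for $1\leq i\leq r$. Let $\mathcal E_r(n)$ be the infimum, over all algorithms with $n$ samples, of the worst error on this class. There exist $c,C>0$, depending only on $r$, such that
\begin{equation*}
\forall n\geq1,\qquad c\,n^{-r/2}\leq\mathcal E_r(n)\leq C\,n^{-r/2}.
\end{equation*}
\end{corollary}

\begin{proof}
The lower bound is Theorem \ref{th:lower}. For large $n$, the upper bound is \eqref{eq:conv2} with $p=r$, $\beta=r+1$, $\alpha=1$, $m=M=\lfloor\sqrt n\rfloor$ and $\omega=\lambda=0$. For the remaining $n$, returning $u^0$ gives an error at most $1$.
\end{proof}

\subsection{Divergence of the classical methods}

The coefficients of \eqref{eq:extrap}--\eqref{eq:limit} depend on the number of steps. We now show that the usual methods with fixed coefficients cannot replace them. A general linear method (see \cite{HW96}), with real matrices $\mathsf A,\mathsf U,\mathsf B,\mathsf V$ and abscissae $c_1,\dots,c_s$, advances a finite list $y_k$ of vectors of $X$ by
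\begin{equation*}
Y=\mathsf Uy_k+h\mathsf Af(Y),\qquad y_{k+1}=\mathsf Vy_k+h\mathsf Bf(Y),\qquad f(Y)=\big(f((k+c_i)h,Y_i)\big)_{1\leq i\leq s}.
\end{equation*}
We assume strong zero-stability: $1$ is a simple eigenvalue of $\mathsf V$, and the others have modulus less than $1$. Then $\mathsf V^j\to\xi\xi^*$, where the column $\xi$ and the row $\xi^*$ are eigenvectors for the eigenvalue $1$ with $\xi^*\xi=1$. We assume the usual preconsistency condition $\mathsf U\xi=(1,\dots,1)^t$. For small $z$, let $\zeta(z)$ be the eigenvalue near $1$ of $\mathsf M(z)=\mathsf V+z\mathsf B(I-z\mathsf A)^{-1}\mathsf U$. A method of order at least two satisfies $\zeta(z)=e^z+O(z^3)$. This setting includes all Runge--Kutta methods of order at least two, and the BDF methods of orders two to six.

\begin{theorem}
\label{th:div}
Consider a method as above with $\zeta(z)=e^z+O(z^3)$. There exist $\kappa>1$ and constants $C_i$ such that, for all large $n$, there is a problem of class (b) in Theorem \ref{th:lower}, with $u^0=0$ and with $L$ and $g$ compactly supported in $(0,1)$, for which
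\begin{equation*}
\forall i\geq0,\quad\max_{[0,1]}\|u^{(i)}\|\leq C_i\,n^i\kappa^{-n},\qquad\text{whereas}\qquad\|y_n\|\geq\kappa^n.
\end{equation*}
Here $y_n$ is computed with $h=1/n$ from $y_0=0$, and all stage equations are uniquely solvable.
\end{theorem}

The link between shift matrices and absolute monotonicity used below comes from \cite{BC78,Sp83}. Related results on the boundedness of multistep and Runge--Kutta methods are in \cite{Va83,HS11}.

\begin{proof}
We work with $h=1$ and rescale time at the end. We first find one short pulse that amplifies the numerical solution, and then we repeat it.

\vskip0.2cm
\noindent{\bf First part.} Let $\psi:\R\to[0,1]$ be smooth, equal to $0$ for $t\leq0$ and to $1$ for $t\geq1$. We fix an integer $k_0>1+\max|c_i|$. For an integer $l\geq2k_0$, we set $\psi_l(t)=\psi(t)\psi(l-t)$. For the equation $y'=z\psi_l(t)y$, the steps from time $-k_0$ to time $l+k_0$ multiply the numerical solution by
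\begin{equation*}
\mathsf W_l(z)=\mathsf W_+(z)\,\mathsf M(z)^{l-2k_0}\,\mathsf W_-(z),
\end{equation*}
where $\mathsf W_\pm$ are rational, do not depend on $l$, and equal $\mathsf V^{2k_0}$ at $z=0$. No other step has a stage time in $[0,l]$. The rational function $R_l=\xi^*\mathsf W_l\,\xi$ satisfies $R_l(0)=1$.

Call $\mu>0$ admissible if the stage equations of these steps are uniquely solvable for $z=-\mu$. This excludes finitely many values. For admissible $\mu$, let $p_j=\mu^jR_l^{(j)}(-\mu)/j!$. We claim that
\begin{equation}
\label{eq:claim}
\sum_{j\geq0}|p_j|>1\qquad\text{for some $l$ and some admissible $\mu$}.
\end{equation}
Assume the contrary. Then $R_l(\mu(w-1))=\sum_jp_jw^j$ for $|w|\leq1$. Since $R_l(0)=1$, the $p_j$ are nonnegative with sum $1$. Thus $x\mapsto R_l(\mu(e^{ix/\mu}-1))$ is the characteristic function of a probability law. Let $\mu\to+\infty$. By L\'evy's continuity theorem, $x\mapsto R_l(ix)$ is a characteristic function. So is $x\mapsto\widetilde R_l(ix)$, where $\widetilde R_l(z)=e^{-lz}R_l(z)$.

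By the spectral gap of $\mathsf V$, we have, uniformly on a small complex disc around $0$,
\begin{equation}
\label{eq:asympt}
\widetilde R_l(z)=a(z)e^{l\phi(z)}+o(1)\qquad(l\to+\infty),
\end{equation}
where $a$ is holomorphic, $a(0)=1$ and $\phi(z)=\log\zeta(z)-z$. The function $\zeta$ is algebraic, so it is not the exponential. Hence $\phi(z)=\phi_kz^k+O(z^{k+1})$ with $\phi_k\neq0$ and $k\geq3$. By \eqref{eq:asympt} and Cauchy's formula, the second moments $\widetilde R_l''(0)$ of our probability laws tend to $a''(0)$. Therefore $|\widetilde R_l(ix)-1|\leq C|x|$ for real $x$, uniformly in $l$. Taking $x=x_0l^{-1/k}$ in \eqref{eq:asympt}, we find $\exp(\phi_k(ix_0)^k)=1$ for all real $x_0$. This is impossible, and \eqref{eq:claim} is proved.

We fix $l$ and $\mu$ as in \eqref{eq:claim}, and $d$ such that $\kappa_0=\sum_{j<d}|p_j|>1$. Let $\mathsf S$ be the $d\times d$ matrix with ones on the superdiagonal and zeros elsewhere, and set $G=\mu(\mathsf S-I)$. Its only eigenvalue is $-\mu$, and the first row of $R_l(G)$ is $(p_0,\dots,p_{d-1})$. Denoting by $\pi$ the first coordinate, we can choose $v\in\{-1,1\}^d$ with $\pi(R_l(G)v)=\kappa_0$. The real matrix $\mathsf W$ with entries $\pi\big((\mathsf W_l)_{ij}(G)v\big)$ then satisfies $\xi^*\mathsf W\xi=\kappa_0$.

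\vskip0.2cm
\noindent{\bf Second part.} We need an initial error for the pulses to amplify. The entries $b_i$ of $\xi^*\mathsf B$ have sum $\xi^*\mathsf B\mathsf U\xi=\zeta'(0)=1$. So there is a number $c_*>2k_0$ such that the $b_i$ with $c_i-c_*\in\Z$ have a nonzero sum. Let $\chi$ be smooth, with $\chi'(c_*)=1$, and supported so close to $c_*$ that its support contains no other stage time. Applied to $y'=\chi'(t)$ from $y_0=0$, the method produces, once this support is passed, a state $y_*$ with
\begin{equation*}
\xi^*y_*=\sum_{k,i}b_i\chi'(k+c_i)\neq0.
\end{equation*}

As $j\to+\infty$, the matrix $\mathsf V^j\mathsf W$ tends to $\xi\xi^*\mathsf W$. This limit has rank one, with eigenvalue $\kappa_0$ and eigenvector $\xi$. For large $j$, the matrix $\mathsf V^j\mathsf W$ therefore has a simple dominant eigenvalue $\kappa_1>1$, and its spectral projector $\mathsf P_j$ satisfies $\xi^*\mathsf P_j\mathsf V^jy_*\to\xi^*y_*\neq0$. We fix such a $j$. There is $c>0$ such that, for all large $q$,
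\begin{equation}
\label{eq:growth}
\big|\xi^*(\mathsf V^j\mathsf W)^q\,\mathsf V^jy_*\big|\geq c\,\kappa_1^q.
\end{equation}

Let $X=(\R^d)^{\otimes q}$ with the maximum norm, and let $G_i$ act as $G$ on the $i$-th factor and as the identity on the others. Each $G_i$ is m-dissipative by \eqref{eq:crit}. We set
\begin{equation*}
L(t)=\sum_{i=1}^q\psi_l(t-T_i)\,G_i,\qquad g(t)=\chi'(t)\,v^{\otimes q}.
\end{equation*}
Here the integer $T_1-k_0$ comes $j$ steps after the state $y_*$ is reached, and $T_{i+1}-T_i=l+2k_0+j$. The pulses have disjoint supports, which lie after that of $\chi$. The exact solution is therefore $\chi(t)v^{\otimes q}$. Since the pulses act on different factors, applying $\pi^{\otimes q}$ to the numerical solution at time $T_{q+1}-k_0$ gives $(\mathsf V^j\mathsf W)^q\mathsf V^jy_*$. Later steps do not change the product of this vector with $\xi^*$.

Given a large $n$, we take the largest $q$ with $T_{q+1}\leq n$, so that $q$ is at least a fixed multiple of $n$. By \eqref{eq:growth}, $\|y_n\|\geq\kappa^{2n}$ for some fixed $\kappa>1$. It remains to rescale $[0,n]$ to $[0,1]$ and to multiply $g$ by $\kappa^{-n}$.
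\end{proof}

\section{Applications}
\label{sec:app}

In the error estimates of this section, $m=M$, $n\geq\beta$, $2\leq r\leq p$ and $u_0=u^0$.

\subsection{Application to production--destruction systems}

Master equations, many kinetic models and monotone discretizations of conservative transport--diffusion equations take the form
\begin{equation}
\label{eq:PDS}
u'=\mathcal A(t,u)u,\qquad u^0\geq0,
\end{equation}
where, for $v\geq0$, the $d\times d$ matrix $\mathcal A(t,v)$ has nonnegative off-diagonal entries and zero column sums. Positive and conservative methods for such systems include the Patankar-type schemes of \cite{BDM03,OT20} and the methods of \cite{BIM22}. Their order is established for a fixed system, and the order of Patankar-type schemes may drop when the initial datum has vanishing components \cite{TOR22}.

We take $X=\ell^1_d$, $F(t,v,w)=\mathcal A(t,v)w$ and $K=\{v\geq0\}$. With $v^\pm$ the positive and negative parts of $v$, we set
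\begin{equation*}
\Pi v=\frac{\big(\sum_iv_i\big)^+}{\sum_iv_i^+}\,v^+,\qquad\text{and }\Pi v=0\text{ if }v^+=0.
\end{equation*}

\begin{prop}
\label{prop:PDS}
For every number of steps, the linearly implicit method \eqref{eq:extrap}--\eqref{eq:limit} is well defined, and each $u_k$ is nonnegative and has the same sum as $u^0$. Let $u$ be a nonnegative solution of \eqref{eq:PDS} such that $\|(\mathcal A(t,v)-\mathcal A(t,u(t)))u(t)\|_1\leq\lambda\|v-u(t)\|_1$ for all $t$ and $v\geq0$. Then
\begin{equation*}
\max_{0\leq k\leq n}\|u_k-u(t_k)\|_1\leq C\,e^{2\Lambda\lambda T}\,|u|_r\ n^{-r/2},
\end{equation*}
where $C$ depends only on $p$ and $\beta$.
\end{prop}

\begin{proof}
For small $\eps$, the matrix $I+\eps\mathcal A(t,v)$ is nonnegative with column sums $1$. So (H1) holds with $\omega=0$ by \eqref{eq:crit}. We have $\|\Pi v-v^+\|_1\leq\|v^-\|_1$, and $\|v^+-z\|_1+\|v^-\|_1=\|v-z\|_1$ for $z\geq0$. This proves \eqref{eq:Pi}. If all earlier iterates have the same sum as $u^0$, then the sum of the components of $P_J$ is constant, and that of $\D_kP_J$ is zero. Hence $w_k$, and then $\Pi w_k$, have the same sum as $u^0$. The estimate is \eqref{eq:conv2}.
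\end{proof}

No lower bound on the solution is needed. For a linear master equation $u'=\mathcal A(t)u$ we have $\lambda=0$, so the constant depends neither on the dimension, nor on the size of the rates, nor on their variation in time.

\subsection{Application to nonlinear heat equations}

Consider $\partial_tu=L(t)u+N(u)u$ in $X=\ell^\infty_d$ or $X=C_0(\Omega)$, where $N:\R\to\R$ is locally Lipschitz and each $L(t)$ is linear and m-dissipative. In $\ell^\infty_d$, this includes all matrices with nonnegative off-diagonal entries and nonpositive row sums. The diffusion may thus be degenerate, nonlocal or dominated by convection. The equation $\partial_tu=\partial_x^2u+u^3$ of \cite{DL22} is a special case.

We take $K=\{v\geq0\}$ and $\Pi v=v^+$, which satisfies \eqref{eq:Pi}. Let $u$ be a solution with $0\leq u\leq R$ and $|u|_r<+\infty$. For $v\in K$ with $\|v-u(t)\|_\infty\leq1$, the multiplication by $N(v)$ has norm at most $\omega=\max_{[0,R+1]}|N|$, so (H1) holds by a Neumann series. For the same $v$, (H2) holds with $\eta=0$ and $\lambda$ equal to $R$ times the Lipschitz constant of $N$ on $[0,R+1]$. By Remark \ref{rem:local}, for $n$ large enough the linearly implicit method is well defined, nonnegative, and satisfies \eqref{eq:conv2} in the maximum norm. The threshold on $n$ depends only on $p$, $\beta$, $T$, $N$, $R$ and $|u|_r$. There is no CFL condition.

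\subsection{Application to Hamilton--Jacobi--Bellman--Isaacs equations}

The explicit argument of $F$ can also be used to correct the error in space. On the torus $\T^d=(\R/\Z)^d$, consider the fully nonlinear and possibly degenerate equation
\begin{equation}
\label{eq:HJB}
\partial_tu=\inf_a\sup_b\big\{\mathcal L^{ab}u+g^{ab}\big\},\qquad\mathcal L^{ab}=\frac12\sum_{j=1}^d(\varsigma_j^{ab})^tD^2(\cdot)\,\varsigma^{ab}_j+\mu^{ab}\cdot D,
\end{equation}
where the vector fields $\varsigma_j^{ab}(x)$, $\mu^{ab}(x)$ and the functions $g^{ab}(x)$ are uniformly bounded. Monotone schemes converge to the viscosity solution under standard assumptions \cite{BS91,DJ13}, but they have low order. Filtered schemes \cite{BPR18} also converge and are consistent to high order, but their proven rate is that of the underlying monotone scheme.

Let $X$ be the space of functions on the uniform grid of step $\delta x\leq1$, with the maximum norm. We take $K=X$ and $\Pi=I$. With $\mathcal I$ the multilinear interpolation, we use the monotone operators (see \cite{DJ13})
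\begin{equation*}
\mathcal L^{ab}_{\delta x}w(x)=\sum_{j=1}^d\sum_\pm\frac{\mathcal Iw\big(x\pm\sqrt{\delta x}\,\varsigma^{ab}_j(x)\big)-w(x)}{2\delta x}+\frac{\mathcal Iw\big(x+\delta x\,\mu^{ab}(x)\big)-w(x)}{\delta x}.
\end{equation*}
By Taylor's formula, the error $E^{ab}\phi=\mathcal L^{ab}\phi-\mathcal L^{ab}_{\delta x}\phi$ on the grid satisfies
\begin{equation}
\label{eq:Eab}
\|E^{ab}\phi\|_\infty\leq C\delta x\big(\|D^2\phi\|_\infty+\|D^4\phi\|_\infty\big).
\end{equation}
Let $\Psi$ be a real Schwartz function whose Fourier transform $\int\Psi(x)e^{-2i\pi x\cdot\xi}{\rm d}x$ equals $1$ near $0$ and is supported in $[-1/2,1/2]^d$. We set $\varrho=\delta x^{1/4}$ and, extending $v$ periodically,
\begin{equation*}
\mathcal Sv(x)=\Big(\frac{\delta x}\varrho\Big)^d\sum_{y\in\delta x\Z^d}\Psi\Big(\frac{x-y}\varrho\Big)v(y),\qquad F(v,w)=\inf_a\sup_b\big\{\mathcal L^{ab}_{\delta x}w+E^{ab}\mathcal Sv+g^{ab}\big\}.
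\end{equation*}
Each step \eqref{eq:solve} is then a step of the monotone implicit scheme with modified source terms. We denote by $\bar u_k$ the solution of the unmodified monotone scheme $\bar u_k-\tau_kF(0,\bar u_k)=\bar u_{k-1}$, $\bar u_0=u_0$.

\begin{prop}
\label{prop:HJB}
The following estimates hold with $C$ independent of $n$, $\delta x$ and $u$.

1- If $u$ is a classical solution of \eqref{eq:HJB}, of class $C^q$ in space with $q\geq4$, then
\begin{equation*}
\max_k\|u_k-u(t_k)\|_\infty\leq C\Big(n^{-r/2}|u|_r+\delta x^{q/4}\sup_t\|D^qu(t)\|_\infty\Big).
\end{equation*}

2- If $u$ is a viscosity solution, continuous on $[0,T]\times\T^d$ with modulus of continuity $\varpi$, then
\begin{equation*}
\max_k\|u_k-u(t_k)\|_\infty\leq C\Big(\max_k\|\bar u_k-u(t_k)\|_\infty+\varpi(n^{-1/2})+\varpi(\delta x^{1/4})\Big).
\end{equation*}
In particular, the scheme converges uniformly to $u$ whenever the monotone scheme does.
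\end{prop}

\begin{proof}
For $\eps\leq\delta x/(d+1)$, the matrices $I+\eps\mathcal L^{ab}_{\delta x}$ are nonnegative with row sums $1$. Hence $I+\eps F(v,\cdot)$ is $1$-Lipschitz, and (H1) holds with $\omega=0$.

Since $\varrho\geq\delta x$, the Poisson summation formula shows that the sum defining $\mathcal S$ reproduces all polynomials. For $j\in\{2,4\}$, the rapid decay of $\Psi$ and of its derivatives then gives
\begin{equation*}
\|D^j\mathcal Sv\|_\infty\leq C\varrho^{-j}\|v\|_\infty,\quad\|D^j\mathcal Su(t)\|_\infty\leq C\varrho^{-j}\varpi(\varrho),\quad\|D^j(\mathcal S\phi-\phi)\|_\infty\leq C\varrho^{q-j}\|D^q\phi\|_\infty.
\end{equation*}
For the second bound at a point $x$, one subtracts the constant $u(t,x)$. For the third one, one subtracts the Taylor polynomial of $\phi$ of degree $q-1$ at $x$. With \eqref{eq:Eab} and $\delta x=\varrho^4$, we obtain
\begin{equation*}
\|E^{ab}\mathcal Sv\|_\infty\leq C\|v\|_\infty,\quad\|E^{ab}\mathcal Su(t)\|_\infty\leq C\varpi(\varrho),\quad\|E^{ab}(\mathcal S\phi-\phi)\|_\infty\leq C\varrho^q\|D^q\phi\|_\infty.
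\end{equation*}

1- On the grid, $\mathcal L^{ab}_{\delta x}u+E^{ab}\mathcal Sv-\mathcal L^{ab}u=E^{ab}\mathcal S(v-u)+E^{ab}(\mathcal Su-u)$. So (H2) holds with $\lambda=C$ and $\eta=C\varrho^q\sup_t\|D^qu(t)\|_\infty$, and Theorem \ref{th:conv} applies.

2- We have $\|F(v,w)-F(0,w)\|_\infty\leq\sup_{a,b}\|E^{ab}\mathcal Sv\|_\infty\leq C\|v-u(t)\|_\infty+C\varpi(\varrho)$. We apply Proposition \ref{prop:rough} with $B=F(0,\cdot)$, and we use the subadditivity of $\varpi$.
\end{proof}

\section{Conclusion and perspectives}

The order one barriers for positivity and contractivity do not limit the order of convergence that can be guaranteed independently of the stiffness. In any Banach space, one solve of implicit Euler type per step is enough to reach any order, with exact positivity and mass conservation where these are relevant. The price of a general norm is paid in regularity: $r$ time derivatives give the rate $n^{-r/2}$, against $n^{-(r-1)}$ in a Hilbert space, and no deterministic algorithm does better.

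These are worst-case results, and the dimension of the examples of Section \ref{sec:opt} grows with $n$. For problems that are dissipative in a Hilbert space, the classical methods give better rates. We have not optimized the constants or run numerical experiments, so the practical efficiency of the methods remains to be assessed. Other open questions are the optimal rate in $L^q$ for $1<q<\infty$ with $q\neq2$, and the optimal rate for randomized algorithms.

\begin{thebibliography}{99}

\bibitem{BS91} G. Barles, P. E. Souganidis, Convergence of approximation schemes for fully nonlinear second order equations, Asymptotic Anal. 4 (1991), 271--283.

\bibitem{BIM22} S. Blanes, A. Iserles, S. Macnamara, Positivity-preserving methods for ordinary differential equations, ESAIM Math. Model. Numer. Anal. 56 (2022), 1843--1870.

\bibitem{BPR18} O. Bokanowski, A. Picarelli, C. Reisinger, High-order filtered schemes for time-dependent second order HJB equations, ESAIM Math. Model. Numer. Anal. 52 (2018), 69--97.

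\bibitem{BC78} C. Bolley, M. Crouzeix, Conservation de la positivit\'e lors de la discr\'etisation des probl\`emes d'\'evolution paraboliques, RAIRO Anal. Num\'er. 12 (1978), 237--245.

\bibitem{BT79} P. Brenner, V. Thom\'ee, On rational approximations of semigroups, SIAM J. Numer. Anal. 16 (1979), 683--694.

\bibitem{BDM03} H. Burchard, E. Deleersnijder, A. Meister, A high-order conservative Patankar-type discretisation for stiff systems of production--destruction equations, Appl. Numer. Math. 47 (2003), 1--30.

\bibitem{CL71} M. G. Crandall, T. M. Liggett, Generation of semi-groups of nonlinear transformations on general Banach spaces, Amer. J. Math. 93 (1971), 265--298.

\bibitem{DJ13} K. Debrabant, E. R. Jakobsen, Semi-Lagrangian schemes for linear and fully non-linear diffusion equations, Math. Comp. 82 (2013), 1433--1462.

\bibitem{DH72} C. A. Desoer, H. Haneda, The measure of a matrix as a tool to analyze computer algorithms for circuit analysis, IEEE Trans. Circuit Theory 19 (1972), 480--486.

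\bibitem{DL22} G. Dujardin, I. Lacroix-Violet, High order linearly implicit methods for evolution equations, ESAIM Math. Model. Numer. Anal. 56 (2022); arXiv:1911.06016.

\bibitem{DL24} G. Dujardin, I. Lacroix-Violet, High order linearly implicit methods for semilinear evolution PDEs, SMAI J. Comput. Math. 10 (2024), 325--354.

\bibitem{FSU81} R. Frank, J. Schneid, C. W. Ueberhuber, The concept of B-convergence, SIAM J. Numer. Anal. 18 (1981), 753--780.

\bibitem{FU77} R. Frank, C. W. Ueberhuber, Iterated defect correction for the efficient solution of stiff systems of ordinary differential equations, BIT 17 (1977), 146--159.

\bibitem{GP99} C. Gonz\'alez, C. Palencia, Stability of Runge--Kutta methods for abstract time-dependent parabolic problems: the H\"older case, Math. Comp. 68 (1999), 73--89.

\bibitem{GGH26} S. Gottlieb, Z. Grant, L. Horesh, L. L\'oczi, A. Shinnar, B. Trager, A stability order barrier and SSP bound for Runge--Kutta methods with non-negative coefficients: AI-assisted proofs, arXiv:2611.07981 (2026).

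\bibitem{GKS11} S. Gottlieb, D. I. Ketcheson, C.-W. Shu, Strong Stability Preserving Runge--Kutta and Multistep Time Discretizations, World Scientific, 2011.

\bibitem{HW96} E. Hairer, G. Wanner, Solving Ordinary Differential Equations II, 2nd ed., Springer, 1996.

\bibitem{HS11} W. Hundsdorfer, M. N. Spijker, Boundedness and strong stability of Runge--Kutta methods, Math. Comp. 80 (2011), 863--886.

\bibitem{JN82} R. Jeltsch, O. Nevanlinna, Stability and accuracy of time discretizations for initial value problems, Numer. Math. 40 (1982), 245--296.

\bibitem{Ko75} Y. Kobayashi, Difference approximation of Cauchy problems for quasi-dissipative operators and generation of nonlinear semigroups, J. Math. Soc. Japan 27 (1975), 640--665.

\bibitem{Kr91} J. F. B. M. Kraaijevanger, Contractivity of Runge--Kutta methods, BIT 31 (1991), 482--528.

\bibitem{LYZ20} B. Li, J. Yang, Z. Zhou, Arbitrarily high-order exponential cut-off methods for preserving maximum principle of parabolic equations, SIAM J. Sci. Comput. 42 (2020), A3957--A3978.

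\bibitem{OT20} P. \"Offner, D. Torlo, Arbitrary high-order, conservative and positivity preserving Patankar-type deferred correction schemes, Appl. Numer. Math. 153 (2020), 15--34.

\bibitem{RBSS26} S. B. Roberts, A. Biswas, D. Shirokoff, B. Seibold, Adaptive diagonally implicit Runge--Kutta methods devoid of order reduction for semilinear ODEs, arXiv:2609.11069 (2026).

\bibitem{Sp83} M. N. Spijker, Contractivity in the numerical solution of initial value problems, Numer. Math. 42 (1983), 271--290.

\bibitem{TOR22} D. Torlo, P. \"Offner, H. Ranocha, Issues with positivity-preserving Patankar-type schemes, Appl. Numer. Math. 182 (2022), 117--147.

\bibitem{TWW88} J. F. Traub, G. W. Wasilkowski, H. Wo\'zniakowski, Information-Based Complexity, Academic Press, 1988.

\bibitem{Va83} R. Vanselow, Nonlinear stability behaviour of linear multistep methods, BIT 23 (1983), 388--396.

\bibitem{Za76} P. E. Zadunaisky, On the estimation of errors propagated in the numerical integration of ordinary differential equations, Numer. Math. 27 (1976), 21--39.

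\end{thebibliography}

\end{document}
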